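\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mc}{Mc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
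\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bt}{\mathbf t}

\title{Finiteness properties of mapping class groups over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day proved that the mapping class groups over graphs $\Mod(\Gamma,w,Q)$ are finitely generated. He conjectured that they are finitely presented and that they virtually have finite classifying spaces. We prove both statements when no vertex in the support of $Q$ is dominated by two other vertices that fail to commute, and we show that both conjectures are false in general. The positive result comes from a theorem about all right-angled Artin groups: the stabilizer in $\Out A_\Gamma$ of any finite tuple of conjugacy classes virtually has a finite classifying space.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The \emph{right-angled Artin group} $A_\Gamma$ is generated by $V$, subject to the relations that adjacent vertices commute. We write $H_\Gamma$ for its abelianization and $\FF_n$ for the free group of rank $n$. A vertex $x$ \emph{dominates} a vertex $y$, written $x\geq y$, if $\lk(y)\subset\st(x)$. A group has \emph{type F} if it has a finite classifying space, and \emph{type VF} if some subgroup of finite index has type F.

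Day~\cite{symp} introduced a family of subgroups of $\Aut A_\Gamma$ that contains both $\mathrm{Sp}(2g,\Z)$ and the mapping class group of a surface with one boundary component. His main theorem is that all of these groups are finitely generated. The two classical examples have type VF. Day conjectured that every group in the family is finitely presented, and indeed of type VF \cite[Conjectures 5.2 and 5.3]{symp}. These conjectures are the subject of this paper.

\subsection{Symplectic structures on right-angled Artin groups}
\begin{definition}[Day]
Suppose that $V^{\pm1}$ is labeled as $a_1^{\pm1},b_1^{\pm1},\dots,a_g^{\pm1},b_g^{\pm1}$, and that $[a_i,b_i]\neq1$ exactly when $i\leq k$. The associated \emph{symplectic structure} is the pair
\[w=[a_1,b_1]\cdots[a_k,b_k]\in A_\Gamma,\qquad Q=\sum_{i>k}[a_i]\wedge[b_i]\in\Lambda^2H_\Gamma.\]
The \emph{mapping class group over $\Gamma$} is the group $\Mod(\Gamma,w,Q)$ of automorphisms of $A_\Gamma$ that fix both $w$ and $Q$. The set of vertices appearing in $Q$ is denoted by $\supp Q$.
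\end{definition}

\subsection{Statement of Results}
We say that an automorphism of $A_\Gamma$ has \emph{level $6$} if it acts trivially on $H_1(A_\Gamma;\Z/6)$.

\begin{maintheorem}\label{A}
Suppose that there are no distinct vertices $c,x,y$ with $c\in\supp Q$, $x\geq c$, $y\geq c$ and $[x,y]\neq1$. Then $\Mod(\Gamma,w,Q)$ has type VF. More precisely, its level $6$ subgroup has type F.
\end{maintheorem}

The hypothesis says that Day's generators $c\mapsto c[x,y]$ with $c\in\supp Q$ are all trivial. It holds for complete graphs, and it holds for every graph when $Q=0$. It cannot be removed.

\begin{maintheorem}\label{B}
Both of Day's conjectures are false.
\begin{enumerate}
\item For the star with three leaves, there is a symplectic structure for which $\Mod(\Gamma,w,Q)$ is not of type $\mathrm{FP}_2$, and so is not finitely presented.
\item For the square with a leaf attached at each corner, there is a symplectic structure for which $\Mod(\Gamma,w,Q)$ is of type $\mathrm F_3$ but not of type $\mathrm{FP}_4$.
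\end{enumerate}
\end{maintheorem}

The first example is as small as possible, since graphs with two vertices give only the classical groups.

Most of the paper is spent on the following theorem, from which we deduce Theorem~\ref{A}. For a family $\cH$ of subgroups of $A_\Gamma$, the \emph{McCool group} $\Mc(\cH)<\Out A_\Gamma$ consists of the classes that act on each member of $\cH$ as a conjugation. When the members are cyclic, this is the stabilizer of a tuple of conjugacy classes.

\begin{maintheorem}\label{C}
For every $\Gamma$ and every finite family $\cH$ of finitely generated subgroups of $A_\Gamma$, the level $6$ subgroup of $\Mc(\cH)$ has type F.
\end{maintheorem}

Day~\cite{peak} proved that stabilizers of tuples of conjugacy classes are finitely presented, which gives his first conjecture when $Q=0$. Type VF was proved by Guirardel--Levitt~\cite{GLmc} for McCool groups of toral relatively hyperbolic groups, and by Day--Wade~\cite{DW} when $\cH$ consists of special subgroups. Abgrall~\cite{Ab} proved it for the intersection of $\Mc(\cH)$ with the untwisted subgroup, as did Corrigan~\cite{Co} for conjugacy classes. Abgrall records the case with twists as open. Fioravanti~\cite{Fi} recently proved finite generation for McCool groups of all special groups.

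To prove Theorem~\ref{C}, we describe $\Mc(\cH)$ by the symmetries of a simply connected poset on which $A_\Gamma$ acts. We then split the stabilizers in this poset until they are abelian, at which point the symmetry group is arithmetic. Passing repeatedly to irreducible factors is also a feature of \cite{DW} and \cite{Fi}. For free products we use minimal cuts of line patterns, in the spirit of Cashen--Macura~\cite{CM} and of the cactus theorems of Dinits--Karzanov--Lomonosov and Evangelidou--Papasoglu~\cite{EP}.

\section{Background}
We abbreviate $A_\Gamma$ to $A$, and we denote stabilizers by subscripts.

Type F passes to subgroups of finite index and to extensions. If a group acts cocompactly on a contractible complex, and each cell stabilizer fixes its cell pointwise and has type F, then the group has type F \cite[Section 7.3]{Ge}. A torsion-free arithmetic subgroup of a linear algebraic $\Q$--group has type F \cite{BS}.

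For $\Delta\subset V$, the subgroup $A_\Delta=\langle\Delta\rangle$ is \emph{special}, and its conjugates are \emph{parabolic of type $\Delta$}. The normalizer of $A_\Delta$ is $A_\Delta\times A_{\lk\Delta}$. Intersections of parabolic subgroups are parabolic, and a parabolic subgroup contained in $A_\Delta$ is parabolic in $A_\Delta$. An intersection of parabolic subgroups and centralizers is quasiparabolic. This means that it has the form $\Cent(h)\cap P$ with $P$ parabolic and $h\in P$; in particular, it is again a right-angled Artin group. For these facts see \cite{DKR}.

Let $E$ be a component of the complement graph of $\Delta$ with at least two vertices. We call $gA_Eg^{-1}$ a \emph{factor} of $gA_\Delta g^{-1}$. Factors have trivial center, and a parabolic subgroup is the direct product of its factors and its center.

Let $\Aut^0A$ be the subgroup generated by inversions, transvections and partial conjugations. Here a partial conjugation by $x$ conjugates a union of components of $\Gamma-\st(x)$. By Laurence's theorem, $\Aut^0A$ and the graph symmetries generate $\Aut A$. Let $A_{\geq v}$ be generated by the vertices that dominate $v$.

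\begin{theorem}[Day--Wade~\cite{DW}]\label{DW}\leavevmode
\begin{enumerate}
\item Automorphisms permute the conjugacy classes of the subgroups $A_{\geq v}$, and $\Aut^0A$ is the kernel of this action.
\item Let $\cB$ be a family of subsets of $V$. The subgroup of $\Aut^0A$ preserving the conjugacy class of each $A_B$, $B\in\cB$, is generated by the inversions, transvections and partial conjugations that it contains. It contains $u\mapsto ux$ only if every $B$ containing $u$ contains $x$. It contains the partial conjugation of $K$ by $x$ only if, for every $B$ not containing $x$, the set $B-\st(x)$ lies in $K$ or is disjoint from $K$.
\item The level $6$ subgroup of $\Out A$ is torsion-free.
\end{enumerate}
\end{theorem}
By part (1), automorphisms of level $6$ lie in $\Aut^0A$.

A finitely generated group acting on a tree acts cocompactly on some subtree. If there is no fixed point, there is a unique minimal subtree. Unless this subtree is a line, its only automorphism commuting with the group is the identity. Hence an automorphism of the group that preserves such a tree acts on it in a unique way.

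\begin{lemma}\label{extend}
Let $G$ act on a tree $S$, and let $v$ be a vertex adjacent to none of its translates. Let $\Psi\in\Aut G_v$. Suppose that each edge $e$ at $v$ is given an element $g(e)\in G_v$, with $g(ae)=\Psi(a)g(e)a^{-1}$ for $a\in G_v$. Then $\Psi$ extends to some $\phi\in\Aut G$, and $g$ extends to a $G$--valued function on all edges, so that:
\begin{itemize}
\item $g(ae)=\phi(a)g(e)a^{-1}$ for all $a\in G$;
\item $g$ is constant on the edges at each vertex outside $Gv$;
\item $e\mapsto g(e)e$ is a $\phi$--equivariant automorphism of $S$.
\end{itemize}
\end{lemma}
\begin{proof}
On $G_e$ the map $\Psi$ is conjugation by $g(e)$. So $\Psi$, the elements $g(e)$, and the identity maps of the other vertex and edge groups define an automorphism of the quotient graph of groups. Take the induced automorphisms of $G$ and $S$ (see \cite{Ba}).
\end{proof}

\section{Configurations}
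In this section $\Omega$ is an $A$--set with finitely many orbits and parabolic stabilizers. An \emph{automorphism of $(A,\Omega)$} is a pair $(\phi,f)$, where $\phi\in\Aut A$ and $f$ is a $\phi$--equivariant permutation of $\Omega$ that preserves each orbit. A \emph{configuration} is a finite tuple in $A\sqcup\Omega$, where $A$ acts on itself by conjugation. The stabilizer $A_t$ of a configuration $t$ is quasiparabolic. For a finite set $\bt$ of configurations, let $\cG(\Omega,\bt)$ be the group of level $6$ automorphisms of $(A,\Omega)$ that preserve the $A$--orbit of each $t\in\bt$.

Let $\FF(\Omega)$ be the free group on symbols $s_x$, $x\in\Omega$. Then $\FF(\Omega)\rtimes A$ is a right-angled Artin group. Its graph is obtained from $\Gamma$ by adding a vertex with link $\Delta$ for each orbit $A/A_\Delta$. A similar coning construction is used in \cite{DW}.

\begin{lemma}\label{fg}
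The group $\cG(\Omega,\bt)$ is finitely generated.
\end{lemma}
\begin{proof}
For each $t\in\bt$, add a free orbit $Ab_t$ to $\Omega$, append $b_t$ to $t$, and replace each entry $h\in A$ by $hb_t$. The new group maps onto the old one. So we may assume that each $t$ is a tuple $(x_1,\dots,x_k)$ of distinct points of $\Omega$.

Let $\widehat G<\Aut(\FF(\Omega)\rtimes A)$ be the stabilizer of the conjugacy classes of the $s_x$ and of the words $s_{x_1}s_{x_2}^2\cdots s_{x_k}^k$. It is finitely generated by \cite[Theorem 1.2]{peak}. An element of $\widehat G$ preserves $\FF(\Omega)$, so it induces some $\phi\in\Aut A$. It sends $s_x$ to an $\FF(\Omega)$--conjugate of a unique $s_{f(x)}$, and $(\phi,f)$ is an automorphism of $(A,\Omega)$. In the abelianization $\Z\Omega$ of $\FF(\Omega)$ we have $\sum_i i\,f(x_i)=a\sum_i i\,x_i$ for some $a\in A$, so $f(t)=at$. Hence a finite-index subgroup of $\widehat G$ maps to $\cG(\Omega,\bt)$. This map is onto, since $(\phi,f)$ lifts by $s_x\mapsto s_{f(x)}$.
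\end{proof}

The next lemma is the reason for using level $6$. For aperiodicity results of this kind in free products, see Guerch~\cite{Gu}.

\begin{lemma}\label{aper}
Let $(\phi,f)$ be a level $6$ automorphism of $(A,\Omega)$ that fixes a configuration $t$, and let $x\in\Omega$. If $f^k(x)\in A_tx$ for some $k\geq1$, then $f(x)\in A_tx$.
\end{lemma}
\begin{proof}
Write $A_t=\Cent(h)\cap P$ with $h\in P$. Let $\Omega'=A/P\sqcup Ax$, and let $o\in A/P$ be the trivial coset. For $y,y'\in Ax$, we claim that $y'\in A_ty$ if and only if $s_os_yh$ and $s_os_{y'}h$ are conjugate in $\FF(\Omega')\rtimes A$. One direction is clear. For the other, let $b\in A$ be the image of a conjugator. Then $b$ commutes with $h$, and
\[o+y'-bo-by\in(1-h)\Z\Omega'.\]
So $bo=o$ and $y'\in\langle h\rangle by$, which proves the claim.

Let $p\in\{2,3\}$. Toinet~\cite{To} proved that conjugacy classes in right-angled Artin groups are closed in the pro-$p$ topology. By the claim, so are the double cosets $A_tgA_x$. If $f(x)=cx$, then $f$ permutes these double cosets by $g\mapsto\phi(g)c$. Choose a quotient $\bar A$ of $A$, by a characteristic subgroup of $p$--power index, in which the double cosets in the finite orbit of $A_tA_x$ remain distinct. Since $\phi$ is trivial on the Frattini quotient of $\bar A$, it induces an automorphism $\bar\phi$ of $p$--power order. The permutation $g\mapsto\bar\phi(g)c$ comes from the $p$--group $\bar A\rtimes\langle\bar\phi\rangle$. So the length of the orbit is a power of $2$ and a power of $3$, and hence is $1$.
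\end{proof}

\section{Free products}
Throughout this section $F=P_1*\cdots*P_k*\FF_r$, where the $P_i$ are nontrivial right-angled Artin groups and $k+r\geq2$. Let $\cP$ be the set of conjugates of the $P_i$.

\subsection{Patterns}
A \emph{splitting} is a minimal $F$--tree $T$ with trivial edge stabilizers and no vertices of valence two, in which each $P\in\cP$ fixes a vertex. It is \emph{trivial} if it is a point, and \emph{complete} if all nontrivial vertex stabilizers belong to $\cP$. The number of orbits of edges in a splitting is bounded.

A level $6$ automorphism that preserves $T$ acts trivially on the graph $T/F$. Indeed, it fixes the vertices with nontrivial group, since these are distinguished by their images in $H_1(F;\Z/3)$. They include all vertices of valence at most two. It also acts trivially on $H_1(T/F;\Z/3)$, and a graph automorphism with these two properties is the identity. In particular, the automorphism preserves every collapse of $T$.

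\begin{definition}
A \emph{pattern} is a simplicial graph $W$ with a cocompact $F$--action, whose vertex set is the disjoint union of $\cP$ and a free $F$--set. A \emph{pure extension} of $\psi\in\Aut F$ is a $\psi$--equivariant automorphism of $W$ that preserves each orbit of vertices and of oriented edges. Let $\Mc(W)<\Out F$ be the McCool group of the family of stabilizers of components of $W$.

A homomorphism $M\to\Out F$ is \emph{adapted} to $W$ if its image contains a finite-index subgroup of $\Mc(W)$ and consists of level $6$ classes that have pure extensions.
\end{definition}

A pure extension that fixes a free vertex also fixes all of its neighbors. Hence it fixes the whole component of that vertex in the subgraph spanned by the free vertices, and $\psi$ fixes the stabilizer of this component elementwise.

The goal of this section is the following.

\begin{proposition}\label{local}
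Let $M\to\Out F$ be adapted to a pattern. If $M_T$ has type F for every complete splitting $T$, then $M$ has type F.
\end{proposition}

\subsection{Minimal cuts}
We first find one splitting.

\begin{lemma}\label{onestep}
Let $M\to\Out F$ be adapted to a pattern $W$. If $M_S$ has type F for every nontrivial splitting $S$, then $M$ has type F.
\end{lemma}

Fix a complete splitting $T_0$, and let $\partial$ be the union of $\cP$ and the set of ends of $T_0$. A \emph{cut} is a nonempty proper subset of $\partial$ in the Boolean algebra generated by the half-trees of $T_0$. The set $\partial$ and its cuts do not depend on $T_0$, so automorphisms preserving $\cP$ act on them. Two cuts $U,U'$ \emph{cross} if all four \emph{corners} $U\cap U'$, $U-U'$, $U'-U$ and $\partial-(U\cup U')$ are nonempty. By Dunwoody's construction of trees \cite[Chapter II]{DD}, the $F$--invariant families of pairwise noncrossing cuts, taken up to complement, are exactly the edge sets of splittings. An end of a splitting determines a single point of $\partial-\cP$, as one sees by passing to a complete refinement.

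We use Bergman's norm. For a subset of a Cayley graph of $F$ with finite coboundary, count the paths of length $1,2,\dots$ that begin in the subset and end outside it. The resulting sequences are well ordered lexicographically \cite{Be,Di}. A cut $U$ determines such a subset up to finitely many elements, and we let $\|U\|$ be the least of the corresponding sequences. This norm is invariant under $F$ and under complements. If $U$ and $U'$ cross, then counting paths gives
\begin{equation}\label{berg}
\|U\cap U'\|+\|U\cup U'\|<\|U\|+\|U'\|.
\end{equation}

Next we choose finitely many $F$--orbits of two-element subsets of $\partial$, called \emph{lines}. Each edge of $W$ joining two vertices of $\cP$ is a line. The other lines come from the components $D$ of the subgraph spanned by the free vertices, one from each orbit. Note that $F_D$ is finitely generated.
\begin{itemize}
\item If $D$ has neighbors in $\cP$, choose finitely many $F_D$--orbits of pairs that form a connected graph on the set of these neighbors.
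\item Otherwise choose generators $k_i$ of $F_D$. Take the pairs of ends of the axes of those elements among the $k_i$ and $k_ik_j^{\pm1}$ that are hyperbolic in $T_0$.
\end{itemize}
Since its elements have pure extensions, $M$ preserves each orbit of lines. For a cut $U$, let $\delta U$ be the finite set of lines with exactly one point in $U$. Let $m$ be the minimum of $|\delta U|$, and call $U$ \emph{minimal} if $|\delta U|=m$.

\begin{sublemma}\label{cactus}
Suppose that $m>0$ and that every minimal cut crosses another. Then for each minimal cut $U$, the set $\delta U$ is canonically partitioned into two \emph{bundles} of size $m/2$. The bundles are canonically partitioned into \emph{cycles}, each with a dense cyclic order defined up to reversal. Up to complement, minimal cuts correspond bijectively to \emph{chords}, that is, pairs of distinct bundles in one cycle. Two minimal cuts cross if and only if they are linked chords of the same cycle.
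\end{sublemma}
\begin{proof}
Since $m>0$, a cut $U$ is determined up to complement by $\delta U$. Suppose that two minimal cuts $U,U'$ cross. We have
\[|\delta(U\cap U')|+|\delta(U\cup U')|=2m-2d,\]
where $d$ counts the lines joining $U-U'$ to $U'-U$. The same applies to the other pair of corners. So all four corners are minimal, and no line joins opposite corners. In particular $\delta U\cap\delta U'=\emptyset$.

A \emph{halving} of a minimal cut $U$ is a partition $U=U_1\sqcup U_2$ into minimal cuts. It divides $\delta U$ into the two sets $\delta U\cap\delta U_i$, each of size $m/2$. Any other halving $U_1'\sqcup U_2'$ gives the same division. This is clear if some $U_i\cap U_j'$ is empty. Otherwise each $U_i$ crosses each $U'_j$, so no line joins $U_i\cap U_j'$ to $\partial-U$, contradicting $m>0$. A minimal cut that crosses $U$ halves both $U$ and its complement, and the two divisions of $\delta U$ agree. This defines the bundles.

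Suppose that $U$ and $U'$ have bundles $\beta,\gamma$ and $\beta,\gamma'$, with $\gamma\neq\gamma'$. They do not cross, so after taking complements we may assume that they are disjoint. Then $U\sqcup U'$ is a cut with $\delta(U\sqcup U')\subset\gamma\cup\gamma'$. It is therefore minimal, with bundles $\gamma$ and $\gamma'$. So being equal, or being the two bundles of a minimal cut, is an equivalence relation. The cycles are its classes. Crossing cuts belong to the same cycle, since each shares a bundle with a common corner.

Fix a bundle $\beta$ and a point $\xi$ of one of its lines. For each other bundle $\gamma$ of the cycle, let $U_\gamma$ be the minimal cut with bundles $\beta,\gamma$ that contains $\xi$. These cuts do not cross, and they all omit the other point of the line, so they are totally ordered by inclusion. Adding $\beta$ gives a cyclic order. If $U_\gamma\subset U_{\gamma'}$, then the chord $\gamma\gamma'$ is $U_{\gamma'}-U_\gamma$, so crossing is the same as linking. The order is dense because both sides of every chord have halvings.
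\end{proof}

\begin{proof}[Proof of Lemma~\ref{onestep}]
There are three cases.

\textbf{Case 1: $m=0$.} Choose a minimal cut of least norm. By (\ref{berg}) it crosses none of its translates, so it defines a nontrivial splitting whose edges separate no line. The stabilizer $K$ of each component of $W$ is elliptic in this splitting. Indeed, if the component meets $\cP$, then all of its vertices in $\cP$ fix the same vertex of the tree. If it does not, then the $k_i$ and $k_ik_j$ are elliptic, and Serre's lemma applies.

So the Grushko decomposition of $F$ relative to the groups $K$ is nontrivial. The group $M$ acts on the spine of its outer space. This spine is contractible, and the group of outer automorphisms acting by conjugation on each Grushko factor acts on it cocompactly \cite{GLos}. That group lies in $\Mc(W)$, so $M$ acts cocompactly. A simplex is a chain of collapses, and its stabilizer is $M_S$, where $S$ is the largest splitting in the chain. Hence $M$ has type F.

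\textbf{Case 2: some minimal cut crosses no minimal cut.} The set of all such cuts defines a nontrivial splitting $S$ with $M=M_S$.

\textbf{Case 3: Sublemma~\ref{cactus} applies.} We will find a surface. Fix a cycle $C$. Call a chord of $C$ \emph{short} if its endpoints are not joined by a chain of chords of smaller norm. Since the norms are well ordered, the short chords form a connected graph on $C$.

Short chords do not cross. Suppose that $U=\beta_1\beta_3$ and $U'=\beta_2\beta_4$ did, with $\|U\|\leq\|U'\|$. Since $U'$ is short, one of $\beta_1\beta_2,\beta_1\beta_4$ and one of $\beta_3\beta_2,\beta_3\beta_4$ have norm at least $\|U'\|$. By (\ref{berg}), these two sides of the quadrilateral are not opposite, and the other two sides have norm less than $\|U\|$. The latter two join $\beta_1$ to $\beta_3$, a contradiction. So the translates of the short chords are the edges of a splitting $T$, and $F_C$ acts freely on the short chords with finitely many orbits.

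A \emph{flag} is a short chord together with one of its endpoints and one of its two sides. If there is another short chord at that endpoint on that side, then there is a nearest one, since only finitely many edges of $T$ lie between two given edges. In this case, let $\sigma$ send the flag to this nearest chord, with its other endpoint and the side facing the original chord. Thus $\sigma$ is an injective, equivariant, partially defined map.

We claim that $\sigma$ is defined everywhere. Suppose that $\beta\gamma$ is short, and that no short chord joins $\beta$ to the open arc $I$ on one side of it. Then the flag $(\beta\gamma,\gamma,I)$ is not in the image of $\sigma$. The arc $I$ is nonempty, and the short chords are connected and do not cross. So some short chord joins $\gamma$ to $I$; let $\gamma\gamma_1$ be the nearest. In the same way, a short chord joins $\gamma_1$ to the open subarc of $I$ between $\beta$ and $\gamma_1$, and so on. Hence all positive powers of $\sigma$ are defined on this flag. This is impossible, because $\sigma$ induces an injective partial map on the finite set of orbits of flags. The claim follows.

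The short chords at a bundle $\beta$ therefore form a bi-infinite nested sequence of edges of $T$, each separating every line of $\beta$. So $\beta$ consists of a single line, and this line is an axis. It follows that a line lies in at most one cycle, so that $M$ preserves the $F$--orbit of $C$. It also follows that the short chords at $\beta$ are all of the edges of $T$ that separate this line.

The orbits of $\sigma$ trace out finite or bi-infinite polygons of short chords, which we call \emph{faces}. The edges of $T$ in a face meet at a vertex. The incidence graph of short chords and faces is connected and maps locally injectively to the barycentric subdivision of $T$, so it is a subtree $T_C$. The cyclic order makes $T_C$ a planar tree. Thicken it, replacing each vertex of infinite valence by a strip with the edges attached along one side. We get a simply connected surface on which $F_C$ acts freely, with compact quotient $\Sigma$. Its boundary lines correspond to the lines of $C$ and to the infinite faces. Call the boundary components of the first kind \emph{free}.

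Chords of $C$ correspond to arcs joining distinct free boundary lines, and they cross exactly when the arcs must intersect. So the nonempty $F$--invariant families of noncrossing chords in translates of $C$ are the simplices of the complex of essential arcs of $\Sigma$ with endpoints on the free boundary. This complex is contractible by Hatcher~\cite{Ha} (collapse each free boundary component to an interior marked point). The group $M$ acts on it, and the stabilizer of a simplex is a group $M_S$ fixing that simplex pointwise. The mapping class group of $\Sigma$ has finitely many orbits of simplices. So it remains to extend each mapping class that fixes $\partial\Sigma$ pointwise to an element of $\Mc(W)$.

Consider the bipartite incidence tree of the translates of $T_C$ and the vertices of $T$. Its edge groups at $F_C=\pi_1\Sigma$ are trivial or are boundary subgroups. By Lemma~\ref{extend}, the mapping class extends to an automorphism of $F$ that acts by conjugation on each vertex stabilizer of $T$ and on each boundary subgroup of $\Sigma$. Let $K$ be the stabilizer of a component of $W$. If the component meets $\cP$, then $K$ is elliptic in $T$ as in Case~1, since the edges of $T$ separate only lines that are axes. Otherwise each $k_i$ and $k_ik_j^{\pm1}$ is elliptic in $T$ or is conjugate into a boundary subgroup. By Serre's lemma in the bipartite tree, $K$ is elliptic in $T$ or is conjugate into $\pi_1\Sigma$.

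In the last case, suppose that $k_i$ and $k_j$ do not commute. The core of the cover of $\Sigma$ corresponding to $\langle k_i,k_j\rangle\cong\FF_2$ has at most three boundary components. But $k_i$, $k_j$, $k_ik_j$ and $k_ik_j^{-1}$ are peripheral in it, and no two of them are proportional in its homology. This is a contradiction, so $K$ is cyclic and is conjugate into a boundary subgroup. Thus the extension lies in $\Mc(W)$.
\end{proof}

\subsection{Refining a splitting}
\begin{proof}[Proof of Proposition~\ref{local}]
We show that $M_T$ has type F for every splitting $T$, by downward induction on the number of orbits of edges. The trivial splitting then gives the proposition. We may assume that $T$ has a vertex $v$ with $F_v\neq1$ and $F_v\notin\cP$. Below, $\psi$ represents an element of $M_T$.

\textbf{Step 1.} We modify the pattern $W$, without changing $\Mc(W)$, and define an equivariant map $p$ from its vertices to the vertices of $T$. We do this so that every $\psi$ has a pure extension $f$ with $pf=\psi p$.

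Consider a component of $W$, with stabilizer $K$. If it meets $\cP$, choose equivariantly for each of its vertices $u$ a nearest vertex $P\in\cP$, and let $p(u)$ be the vertex fixed by $P$. If it does not meet $\cP$, then after composing with an element of $F$, the map $f$ fixes the component and $\psi$ fixes $K$ elementwise. There are four possibilities.
\begin{itemize}
\item If $K=1$, delete the orbit of the component.
\item If $K\neq1$ is elliptic in $T$, map the component to the vertex fixed by $K$.
\item If $K$ is neither elliptic nor cyclic, map the component equivariantly into the minimal subtree of $K$. The automorphism $\psi$ fixes this subtree pointwise.
\item If $K$ is cyclic and hyperbolic, let $\langle z\rangle$ be its centralizer. Replace the orbit of the component by a disjoint union of translates of the axis of $z$, indexed by $F/\langle z\rangle$. Roots are unique, so $\Mc(W)$ is unchanged. By Lemma~\ref{aper}, applied to the edges of $T$ with $t=(z)$, the map $\psi$ acts on the axis as a power of $z$. So it still has a pure extension.
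\end{itemize}

\textbf{Step 2.} Suppose that $F_v\not\cong\Z$. Then $F_v$, with the members of $\cP$ that it contains, is a free product of the kind considered in this section. Define a pattern $W_v$ for $F_v$, whose vertices are the elements of $p^{-1}(v)$ and the edges of $T$ at $v$. For a vertex $u$ of $W$, put $\bar u=u$ if $p(u)=v$, and otherwise let $\bar u$ be the edge at $v$ pointing toward $p(u)$. Join $\bar u$ to $\bar u'$ whenever $uu'$ is an edge of $W$ and $v\in[p(u),p(u')]$.

We claim that the restriction $M_T\to\Out F_v$ is adapted to $W_v$. It has level $6$ because $F_v$ is a free factor. Suppose that $\psi$ fixes $v$. If $f$ agrees with $a\in F$ on $uu'$, then $\psi$ agrees with $a$ on $[p(u),p(u')]$. This gives pure extensions.

Now let $\theta\in\Aut F_v$ represent an element of $\Mc(W_v)$. Choose $g(\kappa)\in F_v$ for each component $\kappa$ of $W_v$ so that $g(a\kappa)=\theta(a)g(\kappa)a^{-1}$. Lemma~\ref{extend}, applied to the barycentric subdivision of $T$, extends $\theta$ to an automorphism $\hat\theta$ preserving $T$, and it extends $g$ to all half-edges. If $p(u)\notin Fv$, let $g(u)$ be the common value of $g$ on the half-edges at $p(u)$. If $p(u)=v$ and $u\in\kappa$, put $g(au)=\hat\theta(a)g(\kappa)a^{-1}$. By the definition of $W_v$, the value of $g$ does not change along $[p(u),p(u')]$ when $uu'$ is an edge. So $g$ is constant on each component of $W$, and $\hat\theta$ acts on the stabilizer of that component as conjugation by this constant. Thus $\hat\theta$ represents an element of $\Mc(W)$, and the claim follows.

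\textbf{Step 3.} If $F_v\not\cong\Z$, then by Lemma~\ref{onestep} it suffices to show that the stabilizer $M'<M_T$ of a nontrivial splitting $S$ of $F_v$ has type F. If $F_v\cong\Z$, put $M'=M_T$, and let $S$ be the line whose vertex set is one $F_v$--orbit of edges at $v$.

Let $e_1,\dots,e_n$ represent the $F_v$--orbits of edges at $v$. Each element of $M'$ has a unique representative in $\Aut F$ that fixes $e_j$. This defines an action of $M'$ on $S$ for each $j$. Suppose that $M''<M'$ is the subgroup fixing a chosen point $q_i\in S$ in the $i$th action, for each $i<j$. We claim that, in the $j$th action, $M''$ fixes a point or acts cocompactly on a subtree.

This is automatic if there is an invariant line, so assume that $F_v\not\cong\Z$. Let $\kappa$ be the component of $e_j$ in $W_v$. If $\kappa$ meets $\cP$, then the action preserves a member of $\cP$ and so has a fixed point. Otherwise the representatives fix $\kappa$ and its stabilizer elementwise. If this stabilizer has a nontrivial element, its fixed point or axis is invariant. If $\kappa$ contains a translate of some $e_i$ with $i<j$, the same translate of $q_i$ is fixed. In the remaining case, use Step~2 with $\theta$ the identity, with $g(\kappa)=a$ arbitrary, and with $g=1$ on the other orbits of components. The resulting element of $\Mc(W)$ acts on $S$ trivially in the earlier actions, and as $a^{-1}$ in the $j$th. So $M''$ induces a finite-index subgroup of $F_v$ on $S$, and the claim holds.

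By induction on $j$, it now suffices to treat the subgroup that fixes chosen points $q_1,\dots,q_n$. Replace $v$ by $S$, attaching $e_j$ at $q_j$, and extend equivariantly. This gives a splitting $T'$ with more orbits of edges. The subgroup in question is $M_{T'}$, because $M_{T'}$ acts trivially on $T'/F$. It has type F by induction.
\end{proof}

\section{McCool groups}

\subsection{Scaffolds}
Let $X$ be a poset with an $A$--action. Let $X^+$ be the set of elements with nontrivial stabilizer, and call the other elements \emph{free}. A \emph{pure extension} of $\phi\in\Aut A$ is a $\phi$--equivariant permutation of $X$ that agrees on each set $X_{\geq x}$ with some element of $A$.

\begin{definition}
The poset $X$ is a \emph{scaffold} if:
\begin{enumerate}
\item[(S1)] there are finitely many orbits, and all stabilizers are parabolic;
\item[(S2)] each $X_{\geq x}$ is finite and is fixed pointwise by $A_x$;
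\item[(S3)] the order complex $|X|$ is simply connected;
\item[(S4)] every pure extension of the identity fixes $X^+$ pointwise.
\end{enumerate}
Let $G(X)$ be the group of level $6$ automorphisms that have pure extensions, and let $M(X)=G(X)/\Inn A$.
\end{definition}

By (S2), purity just means preserving the orbit of every pair $x\leq x'$. By (S4), the group $G(X)$ acts on $X^+$. Our goal is the following.

\begin{theorem}\label{scaffold}
For every scaffold $X$, the group $M(X)$ has type F.
\end{theorem}

\begin{lemma}\label{abelian}
If every stabilizer $A_x$ is abelian, then $M(X)$ has type F.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the category whose objects are representatives of the orbits in $X$, with $\Hom(x,y)=\{a\in A\mid x\leq ay\}$ and with composition given by multiplication. We have $\Hom(x,x)=A_x$, and $\Hom(x,y)$ is a finite union of cosets $a_\alpha A_y$. Let $\Lambda$ be the group of automorphisms of $\mathcal C$ that preserve every object and every such coset. An element $\Theta\in\Lambda$ has the form
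\[\Theta(a_\alpha b)=a_\alpha u_\alpha\theta_y(b),\qquad u_\alpha\in A_y,\quad\theta_y\in\GL(A_y).\]
Functoriality is a finite system of integral affine equations in the $u_\alpha$ and $\theta_y$. So $\Lambda$ is the group of integer points of a linear algebraic $\Q$--group.

The nerve of $\mathcal C$ is the homotopy quotient of $|X|$ by $A$. By (S3), the natural functor $\mathcal C\to A$ is therefore an isomorphism on fundamental groups. So each $\Theta$ can be written as $\Theta(a)=c_x^{-1}\phi(a)c_y$ for $a\in\Hom(x,y)$, where $\phi\in\Aut A$ is unique up to inner automorphisms. Then $ax\mapsto\phi(a)c_xx$ is a pure extension of $\phi$. Conversely, every pure extension defines an element of $\Lambda$ by the same formula. We get a homomorphism $\Lambda\to\Out A$ whose image contains $M(X)$ with finite index.

If $\phi$ is inner, then each $\theta_y$ is trivial, because the normalizer of an abelian parabolic subgroup centralizes it. So the kernel $K$ consists of translations. Its Zariski closure $\mathbf U$ is a vector group, normal in the Zariski closure $\mathbf G$ of $\Lambda$, and $K$ has finite index in $\Lambda\cap\mathbf U$. Since $M(X)$ is torsion-free, it embeds with finite index in the image of $\Lambda$ in $\mathbf G/\mathbf U$. The image of an arithmetic group under a surjective $\Q$--morphism is arithmetic \cite{Bo}. Hence $M(X)$ has type F.
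\end{proof}

\subsection{The action on a factor}
Now suppose that some stabilizer is nonabelian. Among the types of the factors of the stabilizers, let $E$ be maximal under inclusion. Let $X_E$ be the set of $x$ such that $A_x$ has a factor of type $E$. If $x\in X_E$ and $x\leq x'$, then this factor lies in a factor of $A_{x'}$, and the two are equal by maximality. So $X_E$ is upward closed, and all elements of a component $Y$ of $X_E$ share one factor $F$ of type $E$. Fix such a component.

The group $F$ fixes $Y$ pointwise, and $A_Y$ normalizes $F$. Hence $A_Y=F\times C$, where $C$ is the centralizer of $F$ in $A_Y$. Let $\pi\colon A_Y\to F$ be the projection. Let $Y^-$ be the set of elements outside $Y$ that lie below some element of $Y$. For $y\in Y^-$ we have $A_y=(A_y\cap F)\times(A_y\cap C)$, and $A_y\cap F$ is a proper parabolic subgroup of $F$.

\begin{lemma}\label{factor}
If $\phi\in G(X)$ preserves $Y$, then it preserves $C$ and induces a level $6$ automorphism of $F$. This defines a homomorphism $M(X)\to\Out F$. Its image contains a finite-index subgroup of the McCool group of the subgroups $\pi(K)$, where $K$ ranges over the $A_Y$--stabilizers of the components of $Y^-$.
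\end{lemma}
\begin{proof}
After composing with an element of $A_Y$, we may assume that $\phi$ fixes some $x\in Y$. Its restriction to $A_x$ has level $6$, so it lies in $\Aut^0A_x$. In the graph of $A_x$, no vertex outside $E$ is dominated by a vertex of $E$. So $\phi$ preserves $A_x\cap C$, and $\pi\phi(F)=F$. Then $\pi\phi(C)$ is central in $F$, and hence trivial. This proves the first two statements.

Let $\psi\in\Aut F$ act by conjugation on each $\pi(K)$, and put $\Psi=\psi\times\mathrm{id}_C$. Choose $g(\kappa)\in F$ for each component $\kappa$ of $Y^-$ so that $g(a\kappa)=\Psi(a)g(\kappa)a^{-1}$ for $a\in A_Y$.

Map $|X|$ linearly to $[0,1]$ by sending $AY$ to $1$ and $X-AY$ to $0$. The graph $S$ dual to the preimage of $1/2$ is a tree, by (S3). Its vertices are the components of $AY$ and of $X-AY$. Each edge $e$ at $Y$ determines a component $\kappa$ of $Y^-$, and we put $g(e)=g(\kappa)$. Lemma~\ref{extend} extends $\Psi$ to some $\phi\in\Aut A$. Define $f(ax)=\phi(a)x$ for $x\in Y$. On a component of $X-AY$, let $f$ act by the common value of $g$ on the incident edges. Since $F$ fixes $Y$ pointwise, $f$ agrees with an element of $A$ on every comparable pair. So $f$ is a pure extension of $\phi$. The automorphisms $\phi$ obtained in this way generate a group in which level $6$ has finite index, and the last statement follows.
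\end{proof}

Call a minimal $F$--tree $T$ \emph{admissible} if it is not a line, its stabilizers are proper parabolic subgroups of $F$, and $M(X)_T$ acts trivially on $T/F$.

\begin{lemma}\label{tree}
If $M(X)_T$ has type F for every admissible $T$, then $M(X)$ has type F.
\end{lemma}
\begin{proof}
Identify $F$ with $A_E$. Let $\cB$ be the set of types of the groups $A_y\cap F$ with $y\in Y^-$. By purity, $M(X)$ preserves the $F$--conjugacy class of each $A_B$, $B\in\cB$. Let $E^{\cB}$ be the graph obtained from $E$ by making each $B\in\cB$ a clique.

Suppose first that $E^{\cB}$ is disconnected. Its components give the Grushko decomposition of $F$ relative to the groups $A_B$. The free part is generated by the isolated vertices that lie in no $B$. Let $\cP$ be the set of conjugates of the other free factors. Each conjugacy class in $\cP$ is preserved by $M(X)$. Form a pattern $W$ from the quotient by $C$ of the comparability graph of $Y^-$, as follows. Add the vertices $\cP$, identify each vertex that has nontrivial $F$--stabilizer with the member of $\cP$ containing that stabilizer, and discard loops and repeated edges. By Lemma~\ref{factor}, the map $M(X)\to\Out F$ is adapted to $W$. Complete splittings are admissible, so Proposition~\ref{local} applies.

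Now suppose that $E^{\cB}$ is connected. We find an admissible tree preserved by all of $M(X)$. It is modeled on the tree of cylinders of Guirardel--Levitt~\cite{GLcyl}. Replace $\cB$ by a minimal subfamily for which $E^{\cB}$ is still connected. Then $E^{\cB}$ is not complete. This is clear if $\cB$ is empty. Otherwise it holds because making a proper subset of a disconnected graph into a clique does not give a complete graph.

Let $L$ be a minimal set of vertices separating $E^{\cB}$, and let $D_1,\dots,D_n$ be the complementary components. Each vertex of $L$ has an $E^{\cB}$--neighbor in each $D_i$. Let $J$ be the link of $L$ in the original graph $E$. Since $E$ is not a join, $J\neq E-L$. Then $F$ splits as a star of groups with center $A_{L\cup J}$. There is a leaf $A_{L\cup D_i}$, attached along $A_{L\cup(J\cap D_i)}$, for each $i$ with $D_i\not\subset J$. The Bass--Serre tree $T$ is minimal and is not a line. The central group is the normalizer of $A_L$ in $F$, and the leaf groups are self-normalizing in $F$. So $T$ is the graph of inclusions between conjugates of $A_L$ and conjugates of the leaf groups. It suffices to show that the generators in Theorem~\ref{DW}(2) preserve each of these conjugacy classes.

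For a transvection $u\mapsto ux$, every $E^{\cB}$--neighbor of $u$ is equal or adjacent to $x$ in $E^{\cB}$. So $u\in L$ implies $x\in L$. If $u\in D_i$ and $x\notin L\cup D_i$, then $D_i=\{u\}$ and $u$ lies in no $B$, so $D_i\subset J$. Next, consider the partial conjugation of $K$ by $x\notin L\cup D_i$. No $B$ meeting $D_i$ contains $x$. So an edge of $E^{\cB}$ that meets $D_i$ and avoids $\st(x)$ has both ends or neither end in $K$. Hence $(L\cup D_i)-\st(x)$ lies in $K$ or is disjoint from it, and the automorphism acts on $A_{L\cup D_i}$ by conjugation. This also covers $A_L$, since any $x\notin L$ lies outside some $L\cup D_i$. The remaining cases are immediate.
\end{proof}

\subsection{Splitting a factor}
Fix an admissible tree $T$, on which $A_Y$ acts through $\pi$. We identify a tree with its set of cells. Let $G_T<G(X)$ be the preimage of $M(X)_T$. It acts on the $A$--set
\[\Omega=X^+\sqcup\bigl(A\times_{A_Y}(Y\times T)\bigr),\]
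preserving each orbit. Choose representatives $y_1,\dots,y_n$ for $Y^-/A_Y$, and elements $x_i\in Y$ with $y_i<x_i$. Given a tuple $\boldsymbol\tau=(\tau_1,\dots,\tau_n)$ of cells of $T$, let $G_{\boldsymbol\tau}$ be the group of $\phi\in G_T$ that have a pure extension to $X$ preserving the $A$--orbit of each pair $(y_i,(x_i,\tau_i))$.

\begin{lemma}\label{pin}
If $G_{\boldsymbol\tau}/\Inn A$ has type F for every $\boldsymbol\tau$, then $M(X)_T$ has type F.
\end{lemma}
\begin{proof}
We first describe $G_T$ by configurations. Let $D$ be a component of $X-X^+$. The group $A_D$ acts freely and cocompactly on $|D|$, so it is finitely generated. Let $t_D$ list generators of $A_D$, together with all elements of $X^+$ above a set of representatives for $D/A_D$. A pure extension of $\phi$ acts on $D$ as a single element $a\in A$, and the possible values of $a$ are exactly those with $\phi(t_D)=at_D$.

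Let $\bt$ contain $t_D$ for one $D$ in each orbit. Let it also contain orbit representatives of the comparable pairs in $X^+$, of the pairs $((x,\tau),x)$, and of the pairs $((x,\tau),(x,\tau'))$ with $\tau\supset\tau'$. Then $G_T=\cG(\Omega,\bt)$.

We now treat $i=1,\dots,n$ in turn. If $y_i\in X^+$, let $t=(y_i,x_i)$. If $y_i$ lies in a free component $D$, let $t$ be the current configuration for $D$, translated so that $y_i$ is one of the chosen representatives. In both cases $t$ contains $x_i$. We will replace $t$ by $(t,(x_i,\tau_i))$ for some cell $\tau_i$. After all $n$ replacements the group is $G_{\boldsymbol\tau}$. So it suffices to show that the current group $M=\cG(\Omega,\bt)/\Inn A$ has type F, provided that the groups obtained from one replacement do.

The stabilizer $\cG_t$ of $t$ in $\cG(\Omega,\bt)$ acts on $T$, and $M$ is its quotient by the image of $A_t$. If $A_t$ fixes a point of $T$, then $M$ acts on the fixed subtree of $A_t$. By Lemma~\ref{fg} it acts cocompactly on a subtree of this. The stabilizer of a cell $\tau_i$ is the group obtained by the replacement, so $M$ has type F. If $A_t$ fixes no point, choose $\tau_i$ in its minimal subtree. The group $\cG_t$ permutes the finitely many $A_t$--orbits of cells in this subtree, and by Lemma~\ref{aper} it preserves each of them. So the replacement does not change $M$.
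\end{proof}

\begin{lemma}\label{split}
For each $\boldsymbol\tau$ there is a scaffold $X'$ with $G(X')=G_{\boldsymbol\tau}$. The type of each factor of a stabilizer in $X'$ is contained in such a type for $X$, and $X'_E$ has fewer orbits of components than $X_E$.
\end{lemma}
\begin{proof}
For $y\in Y$ put $T_y=T$. For $y\in Y^-$, let $T_y$ be the smallest subtree containing all cells $a\tau_i$ with $a\in A_Y$ and $ay_i\leq y$. These cells form finitely many orbits under the finitely generated group $A_y$, so $T_y/A_y$ is finite. Also $T_y\subset T_{y'}$ whenever $y\leq y'$. Define
\[X'=(X-AY)\sqcup\bigl(A\times_{A_Y}\{(y,\tau)\mid y\in Y\cup Y^-,\ \tau\in T_y\}\bigr).\]
We keep the order on $X-AY$, whose elements we call \emph{old}. We declare that $(y,\tau)\leq(y',\tau')$ if $y\leq y'$ and $\tau\supset\tau'$, and that $(y,\tau)\leq z$ if $z$ is old and $y\leq z$. We extend these relations equivariantly. The stabilizer of $(y,\tau)$ is $(A_y\cap F_\tau)\times(A_y\cap C)$. This gives (S1), (S2) and the statements about factors.

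For (S3) we use Quillen's fiber lemma \cite{Qu}: a map of posets is a homotopy equivalence if the preimage of every set $X_{\leq z}$ is contractible. Consider the natural map $X'\to X$. If $z$ is old, the preimage has the greatest element $z$. Suppose that $z\in Y$. First retract the elements $a(y,\tau)$ of the preimage with $aY\neq Y$ upward to $ay$. What remains is the union of
\[R_z=\{(y,\tau)\mid y\leq z\}\]
and the old elements $y<z$. The set of elements of $R_z$ below such an old $y$ is $R_y$. It retracts upward to $\{y\}\times T_y$, so it is contractible. By the fiber lemma, the preimage is homotopy equivalent to $R_z$, which is contractible in the same way. Hence $|X'|\simeq|X|$.

Let $\phi\in G_{\boldsymbol\tau}$, with pure extension $f$ as in the definition. Then $f$ respects the family of trees $T_y$, so it induces a permutation $f'$ of $X'$. Purity at old elements is clear. To check it at $(y,\tau)$, compose with an element of $A$ so that $f$ fixes $X_{\geq y}$ pointwise. Then $\phi$ permutes the finitely many $A_y$--orbits of cells of $T_y$. Apply Lemma~\ref{aper} with $t=(y)$ to the point $(x,\tau)$, where $y\leq x\in Y$. After composing with an element of $A_y$, we may assume that $\tau$ is fixed. Its vertices are then fixed too, since $\phi$ acts trivially on $T/F$. So $f'$ fixes everything above $(y,\tau)$, and $\phi\in G(X')$.

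Conversely, let $f'$ be a pure extension of some $\phi\in G(X')$. For $x\in Y$ we have $f'(x,\tau)=a(x,\tau)$ for some $a\in A$. Since $T$ is connected, $ax$ does not depend on $\tau$. So $f'$ descends to a permutation $f$ of $X$. If $y\in Y^-$ and $y<x\in Y$, then $(y,\tau)$ lies below both $y$ and $(x,\tau)$, and $f'$ agrees with a single element of $A$ on all three. It follows that $f$ is pure, that $\phi$ preserves $T$, and that $\phi\in G_{\boldsymbol\tau}$. Finally, if $\phi$ is the identity, then $f$ fixes $X^+$ and the action on $T$ is trivial. Every element of $(X')^+$ maps into $X^+$, so (S4) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scaffold}]
We induct on the number of subsets of $V$ that are contained in the type of a factor of some stabilizer. If there are none, Lemma~\ref{abelian} applies. Otherwise fix a maximal type $E$. By Lemmas~\ref{tree}, \ref{pin} and~\ref{split}, it suffices to treat scaffolds that have no new such subsets and have fewer orbits of components of $X_E$. Repeating this, we reach scaffolds with $X_E=\emptyset$, to which the inductive hypothesis applies.
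\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $A\neq1$. For each $H\in\cH$, take a separate graph with vertex set $A$, joining $a$ to $ah$ for each $h$ in a finite set of nontrivial generators of $H$. Let $X$ be the set of all vertices and edges of these graphs, with each edge below its endpoints, together with one greatest element. Then $|X|$ is a cone and $X^+$ is a point, so $X$ is a scaffold. A pure extension acts on each component of each graph as a single element of $A$. So an automorphism has a pure extension exactly when it acts on each $H$ by conjugation. Thus $M(X)$ is the level $6$ subgroup of $\Mc(\cH)$, and Theorem~\ref{scaffold} applies.
\end{proof}

\section{Symplectic structures}

\subsection{Two counterexamples}
In both examples, fixing $Q$ cuts out a coabelian subgroup of a product of free groups, as in the classical examples of Stallings and Bieri.

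\begin{proof}[Proof of Theorem~\ref{B}(1)]
Let $\Gamma$ have center $b$ and leaves $x,y,c$. Put $w=[x,y]$ and $Q=[c]\wedge[b]$. An automorphism of $A=\FF_3\times\langle b\rangle$ has the form $b\mapsto b^{\pm1}$, $g\mapsto\alpha(g)b^{\lambda(g)}$, where $\alpha\in\Aut\FF_3$ and $\lambda\in\Hom(\FF_3,\Z)$. It fixes $w$ exactly when $\alpha$ does. In that case $\alpha$ preserves $F=\langle x,y\rangle$, which is the smallest free factor containing $w$. So $\alpha(c)=u^{-1}c^{\pm1}v$ with $u,v\in F$. The automorphism then fixes $Q$ exactly when the two signs agree and $[u]=[v]$ in $H_1(F)=\Z^2$. Hence $\Mod(\Gamma,w,Q)$ has a subgroup of index two of the form $\Z^3\rtimes(K\rtimes B)$, where
\[K=\{(u,v)\in F\times F\mid[u]=[v]\},\qquad B=(\Aut F)_w,\]
and $B$ acts diagonally. The group $B$ is the mapping class group of a one-holed torus, so it has type VF. It suffices to show that $H_2(K\rtimes B;\Q)$ has infinite dimension.

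Let $F'=[F,F]$ and $R=\Q[\Z^2]$. The $R$--module $H_1(F';\Q)$ is free on the class of $w$. Consider the spectral sequence of
\[1\to F'\times F'\to K\to\Z^2\to1.\]
The homology of $F'\times F'$ in degrees one and two is $R\oplus R$ and $R\otimes_\Q R$, and both are free over $R$. So $H_1(K;\Q)$ has finite dimension, and the coinvariants $(R\otimes_\Q R)_{\Z^2}$ form a $B$--submodule of finite codimension in $H_2(K;\Q)$. This submodule has the basis $\{w\otimes gw\mid g\in\Z^2\}$. Since $B$ fixes $w$, it permutes this basis through its linear action on $\Z^2$, which has infinitely many orbits. So $H_0(B;H_2(K;\Q))$ has infinite dimension.

In the spectral sequence of $K\rtimes B$, the differentials that reach this term come from $H_2(B;H_1(K;\Q))$ and $H_3(B;\Q)$. Both have finite dimension, so $H_2(K\rtimes B;\Q)$ has infinite dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
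Let $a_i$, $i\in\Z/4$, be the corners of the square in order, and let $b_i$ be the leaf at $a_i$. Put $w=1$ and $Q=\sum_i[a_i]\wedge[b_i]$. Let $B\cong\FF_2^8\times\Z^4$ be the group of automorphisms that fix every $a_i$ and send
\[b_i\mapsto u_i^{-1}b_iv_ia_i^{k_i},\qquad u_i,v_i\in\langle a_{i-1},a_{i+1}\rangle,\quad k_i\in\Z.\]
The only dominations between distinct vertices are $a_{i-1},a_i,a_{i+1}\geq b_i$. The graph $\Gamma-\st(b_i)$ is connected, and the components of $\Gamma-\st(a_i)$ are $\{b_{i-1}\}$, $\{b_{i+1}\}$ and one other. So all transvections and partial conjugations lie in $\Inn A\cdot B$. This group is normalized by the inversions and graph symmetries, so it has finite index in $\Aut A$. It is isomorphic to $A\rtimes B$, because the subgroup generated by the $a_i$ has trivial centralizer.

Let $n_{i,j}$ be the exponent sum of $a_j$ in $u_i^{-1}v_i$. An element of $B$ fixes $Q$ exactly when $n_{i,i+1}=n_{i+1,i}$ for all $i$. So $\Mod(\Gamma,w,Q)$ has a finite-index subgroup $A\rtimes(N\times\Z^4)$, where $N$ is the kernel of
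\[(n_{i,i+1}-n_{i+1,i})_{i\in\Z/4}\colon\FF_2^8\to\Z^4.\]
By Meinert~\cite{Me}, the kernel of a map from a finite product of finitely generated nonabelian free groups to an abelian group has type $\mathrm F_n$, or equivalently $\mathrm{FP}_n$, if and only if every nonzero real character vanishing on it is nonzero on at least $n+1$ factors. A nonzero character vanishing on $N$ involves some coordinate $i$, so it is nonzero on the four factors of $u_i,v_i,u_{i+1},v_{i+1}$. A single coordinate is nonzero on exactly four factors. Thus $N$ has type $\mathrm F_3$ but not type $\mathrm{FP}_4$. The same is true of $A\rtimes(N\times\Z^4)$, which retracts onto $N$ with kernel of type F.
\end{proof}

\subsection{Finite classifying spaces}
\begin{proof}[Proof of Theorem~\ref{A}]
Let $G$ be the level $6$ subgroup of $\Mod(\Gamma,w,Q)$. The span $H_Q<H_\Gamma$ of $\supp Q$ is the smallest summand whose exterior square contains $Q$. So we have a restriction map $\rho\colon G\to\GL(H_Q)$.

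By Theorem~\ref{DW}(1), the $(a,b)$ entry of a matrix in $\rho(G)$ vanishes unless $a\geq b$. Conversely, an invertible matrix with this property is block triangular, so it is induced by a product of transvections and inversions involving only vertices of $\supp Q$. Such a product fixes the letters of $w$. Hence $\rho(G)$ consists of all matrices of this shape that fix $Q$ and are congruent to the identity modulo $6$. This is a torsion-free arithmetic group, so it has type F.

Next let $\phi\in\ker\rho$ and $c\in\supp Q$. We claim that $\phi(c)$ is conjugate to $c$. By hypothesis, $A_{\geq c}=(\langle c\rangle*\Z^k)\times\Z^l$ for some $k,l\geq0$. After composing $\phi$ with an inner automorphism, we may assume that it preserves this subgroup. If $k=0$, the claim is clear. Otherwise $\phi$ induces an automorphism of the quotient $\langle c\rangle*\Z^k$ by the center, and this automorphism fixes the homology class of $c$. If $k=1$, we use Nielsen's theorem that homologous primitive elements of $\FF_2$ are conjugate. If $k\geq2$, then every automorphism of $\langle c\rangle*\Z^k$ sends $c$ to a conjugate of some $c^{\pm1}u$ with $u\in\Z^k$. In both cases $\phi(c)$ is conjugate to $cz$ for some $z\in\Z^l$, and homology forces $z=1$. This proves the claim.

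So $\ker\rho$ is the group of level $6$ automorphisms that fix $w$ and fix the conjugacy class of each $c\in\supp Q$. Its image in $\Out A$ is the level $6$ subgroup of the McCool group of $\langle w\rangle$ and the groups $\langle c\rangle$. This has type F by Theorem~\ref{C}. The inner automorphisms in $\ker\rho$ form the quotient of $\Cent(w)$ by the center of $A$, which is a right-angled Artin group. Hence $\ker\rho$ has type F, and so does $G$.
\end{proof}

\section{Closing Remarks}
Theorems~\ref{A} and~\ref{B} do not classify the symplectic structures whose stabilizers have type VF. The hypothesis of Theorem~\ref{A} is not necessary. For example, take $A=\FF_3\times\Z^3$ and let $Q$ pair the bases of the two factors. Then $\Mod(\Gamma,1,Q)\cong\Z^6\rtimes\Aut\FF_3$, which has type VF.

A classification of the finitely presented cases would contain a well-known problem. Let $n\geq2$, and let $\Gamma$ be the join of $n+1$ edgeless graphs with $n$ vertices each. Let $Q$ come from a perfect matching that has exactly one edge between each two of these graphs. An element of $(\Aut\FF_n)^{n+1}$ that fixes $Q$ fixes every basis vector of $H_\Gamma$ up to sign. So $\Mod(\Gamma,1,Q)$ contains $(IA_n)^{n+1}$ with finite index, where $IA_n=\ker(\Aut\FF_n\to\GL(n,\Z))$. The group $IA_3$ is not finitely presented \cite{KM}, and the question for $n\geq4$ is a long-standing one (see \cite{Er}).

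\begin{question}
For which $n$ is there a group $\Mod(\Gamma,w,Q)$ of type $\mathrm F_n$ but not of type $\mathrm F_{n+1}$?
\end{question}
Theorem~\ref{B}, together with Day's finite generation theorem, shows that $n=1$ and $n=3$ occur.

\begin{thebibliography}{99}
\bibitem{Ab} A. Abgrall, \emph{Relative untwisted outer space for right-angled Artin groups}, arXiv:2503.09588.
\bibitem{Ba} H. Bass, \emph{Covering theory for graphs of groups}, J. Pure Appl. Algebra 89 (1993).
\bibitem{Be} G. M. Bergman, \emph{On groups acting on locally finite graphs}, Ann. of Math. 88 (1968).
\bibitem{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem{CM} C. H. Cashen and N. Macura, \emph{Line patterns in free groups}, Geom. Topol. 15 (2011).
\bibitem{Co} G. Corrigan, \emph{Outer space and finiteness properties for symmetric automorphisms of RAAGs, and generalisations}, arXiv:2503.05527.
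\bibitem{symp} M. B. Day, \emph{Symplectic structures on right-angled Artin groups: between the mapping class group and the symplectic group}, Geom. Topol. 13 (2009); arXiv:0807.4801.
\bibitem{peak} M. B. Day, \emph{Full-featured peak reduction in right-angled Artin groups}, Algebr. Geom. Topol. 14 (2014).
\bibitem{DW} M. B. Day and R. D. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).
\bibitem{Di} W. Dicks, \emph{An improved proof of the Almost Stability Theorem}, arXiv:1811.00913.
\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.
\bibitem{DKR} A. J. Duncan, I. V. Kazachkov and V. N. Remeslennikov, \emph{Parabolic and quasiparabolic subgroups of free partially commutative groups}, J. Algebra 318 (2007).
\bibitem{Er} M. Ershov, \emph{On finite presentability of some partial Torelli subgroups of $\Aut(F_n)$}, arXiv:2601.01377.
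\bibitem{EP} A. Evangelidou and P. Papasoglu, \emph{A cactus theorem for end cuts}, arXiv:1110.5084.
\bibitem{Fi} E. Fioravanti, \emph{Generators for automorphisms of special groups}, arXiv:2601.22789.
\bibitem{Ge} R. Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.
\bibitem{Gu} Y. Guerch, \emph{Aperiodicity properties of automorphism groups of free products}, arXiv:2601.03947.
\bibitem{GLos} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007).
\bibitem{GLcyl} V. Guirardel and G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011).
\bibitem{GLmc} V. Guirardel and G. Levitt, \emph{McCool groups of toral relatively hyperbolic groups}, Algebr. Geom. Topol. 15 (2015).
\bibitem{Ha} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).
\bibitem{KM} S. Krsti\'c and J. McCool, \emph{The non-finite presentability of $IA(F_3)$ and $GL_2(\Z[t,t^{-1}])$}, Invent. Math. 129 (1997).
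\bibitem{Me} H. Meinert, \emph{The geometric invariants of direct products of virtually free groups}, Comment. Math. Helv. 69 (1994).
\bibitem{Qu} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).
\bibitem{To} E. Toinet, \emph{Conjugacy $p$-separability of right-angled Artin groups and applications}, Groups Geom. Dyn. 7 (2013).
\end{thebibliography}

\end{document}
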